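# Romeo, Juliet and Numerical Matching: A Short Hardness Proof for Forest-Like Graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** In the rendezvous game with adversaries, Facilitator tries to bring her two agents to a common vertex of a graph, and Divider uses $k$ agents to keep them apart. Misra, Mulpuri, Tale and Viramgami [FSTTCS, 2022] proved that deciding whether Facilitator wins is co-NP-hard on graphs of feedback vertex set number at most 14, and on graphs of pathwidth at most 16. We give a short proof of their theorem by a reduction from Numerical 3-Dimensional Matching. Each input number becomes one subdivided star, and each triple of a solution becomes one path with an agent at its midpoint. The proof also lowers the two constants to 5 and 6.

## 1 Introduction

The rendezvous game with adversaries is due to Fomin, Golovach and Thilikos [1]. Its board is a finite connected undirected graph $G$. One player, *Facilitator*, controls Romeo and Juliet, who start at given vertices $s$ and $t$. Her opponent, *Divider*, chooses starting vertices outside $\{s,t\}$ for his $k$ agents.

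In each round Facilitator moves first and Divider second, both seeing the whole position. A move lets each of the player's agents cross one edge or stand still. Agents of the same player may share a vertex, but no agent may enter a vertex held by the opponent. Facilitator wins if Romeo and Juliet are ever on the same vertex, and Divider wins otherwise.

> **Rendezvous**
>
> **Input:** A connected graph $G$, vertices $s,t\in V(G)$, and an integer $k\ge 1$.
>
> **Question:** Does Facilitator have a winning strategy in the game defined by $(G,s,t,k)$?

**Known Results.** Fomin et al. [1] solved Rendezvous in time $|V(G)|^{O(k)}$, and showed it to be PSPACE-hard and co-W[2]-hard for the parameter $k$. Gahlawat, Křišťan and Valla [2] later proved it EXPTIME-complete.

Fomin et al. also asked about graphs of bounded treewidth. Misra, Mulpuri, Tale and Viramgami [4, Theorem 1] answered by proving co-NP-hardness for feedback vertex set number at most 14 and for pathwidth at most 16. We know of no other proof of that theorem.

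**Our Contributions.** We give a simpler proof, which yields smaller constants.

**Theorem 1.** *Rendezvous is co-NP-hard on graphs that have both feedback vertex set number at most 5 and pathwidth at most 6. Hence it is co-para-NP-hard for the parameter treewidth.*

We keep the following plan from [4]. Threats of an early meeting confine each of Divider's agents to its own gadget, and an agent on a common neighbour of $s$ and $t$ cuts off Romeo's retreat. (Both devices already occur in the Set Cover reduction of [1].) Facilitator then commits to a direction, and only later picks one of $n$ meeting points, so Divider has to cover all of them. We also borrow the idea of reading an agent's position on a path from both ends, which appears in the co-W[1]-hardness proof of [4].

The saving lies in what is encoded. The reduction in [4] starts from 3-Dimensional Matching. It gives every agent a copy of the whole set family, with six paths for each set. Path lengths use two scales, so that walking inside a gadget cannot change the encoded element. Each of the three coordinates is tested from both sides, which takes six directions and a counting argument over prefixes and suffixes.

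We start from a numerical problem, so there is no set family to encode: concatenating paths adds their lengths. Two directions and one scale suffice. We test only an upper bound on each sum, because the fixed total then forces equality. A single elementary lemma justifies the moves of both players. The only hardness result we cite is the textbook strong NP-hardness of Numerical 3-Dimensional Matching [3].

**Organization of the paper.** Section 2 contains notation and the lemma just mentioned. Section 3 proves Theorem 1, and Section 4 ends with an open question.

## 2 Preliminaries

We write $[n]=\{1,\dots,n\}$.

**Graph theory.** The length of a path is its number of edges, and $\operatorname{dist}$ is distance in $G$. The set $N(S)$ consists of the vertices outside $S$ that have a neighbour in $S$. To join two vertices by a *link* of length $\ell$ is to add a path of length $\ell$ between them whose internal vertices are new.

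The *feedback vertex set number* is the least number of vertices whose deletion leaves a forest. A *path decomposition* is a sequence of vertex sets, called bags, such that every edge lies within a bag and every vertex occurs in a nonempty interval of bags. The *pathwidth* is the least $w$ for which bags of size at most $w+1$ suffice. It is an upper bound on the treewidth.

**Rendezvous Games with Adversaries.** This is a reachability game with finitely many positions, so exactly one player has a winning strategy. We use the familiar fact that the player who moves first wins a tied race.

**Lemma 2.** *Let $v$ be a vertex and $r\ge1$. Suppose that the player about to move has an agent within distance $r$ of $v$, and that all opposing agents are at distance at least $r$ from $v$. Then this agent can walk to $v$ unobstructed in at most $r$ moves, and no opposing agent gets there first.*

*Proof.* The agent follows a shortest path. In its $\ell$-th move, where $\ell\le r$, it enters a vertex within distance $r-\ell$ of $v$. The opposing agents have moved only $\ell-1$ times, so they are still at distance at least $r-\ell+1\ge1$ from $v$. ∎

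Agents of one player never obstruct each other, so the lemma applies to several of them at once. Applying it to Romeo and Juliet gives the following.

**Corollary 3.** *Suppose that Divider follows a winning strategy. Whenever Facilitator is about to move and both her agents are within distance $r\ge1$ of a vertex $v$, Divider has an agent within distance $r-1$ of $v$.*

## 3 co-para-NP-hardness Parameterized by FVS and Pathwidth

We reduce from the following problem, which is NP-hard even when its numbers are written in unary [3, SP16].

> **Numerical 3-Dimensional Matching**
>
> **Input:** Positive integers $T$ and $a_i,b_i,c_i$ for $i\in[n]$.
>
> **Question:** Are there permutations $\pi,\sigma$ of $[n]$ with $a_{\pi(i)}+b_{\sigma(i)}+c_i=T$ for all $i$?

We assume that all $a_i,b_i,c_i$ are smaller than $T$ and that $\sum_i(a_i+b_i+c_i)=nT$, since otherwise the answer is trivially No.

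### Reduction

Given such an instance $I$, take a set of eight *hubs*
$$H=\{s,\ t,\ \alpha,\ s_\alpha,\ t_\alpha,\ \beta,\ s_\beta,\ t_\beta\}.$$

**The base gadget.** Add a vertex $g$ adjacent to $s$ and $t$. Join $s$ to $s_\alpha$ and $s_\beta$, and join $t$ to $t_\alpha$ and $t_\beta$, by links of length $2T+1$. We call these four links *corridors*.

**Encoding numbers.** For each $i\in[n]$, add three vertices with the following links.

- Join $x_i$ to $s_\alpha$ and $t_\alpha$ by links of length $2T$, and to $\alpha$ by a link of length $2T+2a_i$.
- Join $y_i$ to $s_\beta$ and $t_\beta$ by links of length $2T$, and to $\beta$ by a link of length $2T+2b_i$.
- Join $z_i$ to each of $s,t,\alpha,\beta$ by a link of length $T+c_i$.

The resulting graph $G$ is connected and has $O(nT)$ vertices. The reduction outputs $(G,s,t,n+1)$ and runs in polynomial time.

```
   s_α ────────────── s ────────────── s_β
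    │                 │                 │
   x_i ───── α ───── z_i ───── β ───── y_i
    │                 │                 │
   t_α ────────────── t ────────────── t_β
```

*Figure 1. The graph $G-g$. Each line is a link. The vertices $x_i,y_i,z_i$ and their links occur once for each $i\in[n]$.*

Let $X_i,Y_i,Z_i$ be the components of $G-H$ that contain $x_i,y_i,z_i$, respectively. They are subdivided stars, with
$$N(X_i)=\{\alpha,s_\alpha,t_\alpha\},\qquad N(Y_i)=\{\beta,s_\beta,t_\beta\},\qquad N(Z_i)=\{s,t,\alpha,\beta\}.$$
The other components of $G-H$ are $\{g\}$ and the interiors of the corridors.

### Intuition for the correctness

Divider must start with one agent on $g$ and one in each $Z_i$. If Romeo and Juliet go left in Figure 1, he needs a separate agent for each $x_j$, starting within distance $4T$ of it. If they go right, he needs the same for the vertices $y_\ell$. The agent in $Z_i$ can serve both $x_j$ and $y_\ell$ exactly when the horizontal path from $x_j$ through $z_i$ to $y_\ell$ has length at most $8T$. That condition says $a_j+b_\ell+c_i\le T$.

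The formal proof starts by ruling out shortcuts.

**Observation 4.**

*(a) Two distinct hubs are at distance at least $2T+1$, unless they are $s$ and $t$.*

*(b) A path that ends at some $x_j$ or $y_j$ and contains at least two hubs has length at least $4T+1$. In particular, this bound holds for every path from $s$ or $t$ to $x_j$ or $y_j$.*

*Proof.* (a) Cut a path between the two hubs at every hub on it. Some segment differs from the path $sgt$. That segment is either a corridor or a union of two links, each of length at least $T+1$.

(b) The last hub on the path lies in $N(X_j)$ or $N(Y_j)$, so it is neither $s$ nor $t$. At least $2T$ edges follow it, and by (a) at least $2T+1$ edges precede it. ∎

**Lemma 5.** *If $I$ has a solution, then Divider wins with $n+1$ agents.*

*Proof.* Renumber so that $a_i+b_i+c_i=T$ for all $i$. The links joining $x_i,\alpha,z_i,\beta,y_i$ in this order form a path of length
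$$(2T+2a_i)+2(T+c_i)+(2T+2b_i)=8T.$$
Let $v_i$ be its midpoint. Along this path, $z_i$ lies $3T+2a_i+c_i=4T+a_i-b_i$ edges from $x_i$. Hence
$$\operatorname{dist}(v_i,x_i)\le4T,\qquad \operatorname{dist}(v_i,y_i)\le4T,\qquad \operatorname{dist}(v_i,z_i)\le|a_i-b_i|\le T.\tag{1}$$

Divider places an agent $D_0$ on $g$ and an agent $D_i$ on each $v_i$. He waits until one of Facilitator's agents leaves its starting vertex. By the symmetry between the top and bottom of Figure 1, assume that Romeo has just left $s$. Juliet is then on $t$ or a neighbour of $t$. Divider sends $D_0$ to $s$, and chooses further destinations according to the link that Romeo has entered.

- If it leads to $z_i$, he sends $D_i$ to $z_i$.
- If it leads to $s_\alpha$, he sends $D_i$ to $x_i$ for every $i\in[n]$.
- If it leads to $s_\beta$, he sends $D_i$ to $y_i$ for every $i\in[n]$.

Once an agent arrives, it stays forever. Let $W$ be the set of destinations, including $s$.

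Romeo and Juliet have each taken at most one step. So they are at distance at least $4T$ from every $x_i$ and $y_i$ by Observation 4(b), at least $T+c_i-1\ge T$ from every $z_i$, and at least $1$ from $s$. It is Divider's move. By (1) and Lemma 2, his agents reach their destinations first, so from now on neither Romeo nor Juliet enters $W$.

In the first case, Romeo's component of $G-W$ is the interior of his link. In the other two cases, it consists of $s_\alpha$ or $s_\beta$ together with the interiors of the links at that hub. None of these components contains $t$ or a neighbour of $t$. Thus Juliet is in another component, and the two never meet. ∎

**Lemma 6.** *If Divider wins with $n+1$ agents, then $I$ has a solution.*

*Proof.* Fix a winning strategy for Divider. Apply Corollary 3 to the initial position, first with $(v,r)=(g,1)$ and then with $(v,r)=(z_i,T+c_i)$. It shows that one agent starts on $g$ and that, for each $i$, an agent $D_i$ starts at some vertex $v_i\in Z_i$. This accounts for all $n+1$ agents.

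Let $p_i$ and $q_i$ be the distances from $v_i$ to $\alpha$ and to $\beta$, measured in the tree formed by the four links at $z_i$. The triangle inequality in this tree gives
$$p_i+q_i\ge 2T+2c_i.\tag{2}$$

To reach $s_\alpha$ or $t_\alpha$, each of Divider's agents must pass through one of $s,t,\alpha,\beta$. By Observation 4(a) and Lemma 2, Facilitator can therefore walk Romeo to $s_\alpha$ and Juliet to $t_\alpha$ in the first $2T+1$ rounds. Suppose that she does.

After these rounds, Corollary 3 gives, for each $j$, an agent within distance $2T-1$ of $x_j$. This agent is in $X_j$, so different indices $j$ give different agents. Its starting vertex is joined to $x_j$ by a path of length at most $(2T+1)+(2T-1)=4T$.

This path starts outside $X_j$, so it contains a hub, and by Observation 4(b) it contains only one. That hub has neighbours both in $X_j$ and in the component of $G-H$ where the agent started. Since $N(\{g\})\cap N(X_j)=\emptyset$ and $N(Z_i)\cap N(X_j)=\{\alpha\}$, the agent is some $D_i$ and the hub is $\alpha$. The path thus has length $p_i+2T+2a_j$. We obtain a permutation $\pi$ of $[n]$ with
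$$p_i\le 2T-2a_{\pi(i)}\quad\text{for all }i.$$

From the same initial position, Facilitator could instead walk to $s_\beta$ and $t_\beta$. The same argument gives a permutation $\sigma$ with
$$q_i\le 2T-2b_{\sigma(i)}\quad\text{for all }i.$$

Adding these two bounds and using (2), we get $a_{\pi(i)}+b_{\sigma(i)}+c_i\le T$ for all $i$. The $n$ left-hand sides sum to $nT$, so each of them equals $T$. ∎

*Proof of Theorem 1.* By Lemmas 5 and 6, $I$ is a Yes-instance exactly when $(G,s,t,n+1)$ is a No-instance. It remains to bound the two parameters.

Each component of $G-H$ is a path or a subdivided star. A path has a path decomposition with bags of size at most two. A subdivided star has one with bags of size at most three: keep the centre in every bag and traverse the legs one at a time. As $|H|=8$, the feedback vertex set number of $G$ is at most 8 and its pathwidth is at most 10. This already proves the theorem of [4], and a closer look gives our constants.

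Delete the five vertices $s,s_\alpha,s_\beta,\alpha,\beta$. Then $g$ is a leaf, so any remaining cycle is a union of whole links. The links that keep both ends join $t$ to $t_\alpha$, $t_\beta$ and the $z_i$, join $t_\alpha$ to the $x_i$, and join $t_\beta$ to the $y_i$. They form a tree, so the feedback vertex set number is at most 5.

For the pathwidth, concatenate the decompositions of the components of $G-H$ in the order below, and add the listed hubs to their bags.

| Components | Hubs added | Bag size at most |
|---|---|---|
| all $X_i$ | $\alpha,s_\alpha,t_\alpha$ | $3+3$ |
| interiors of the corridors to $s_\alpha,t_\alpha$ | $\alpha,s_\alpha,t_\alpha,s,t$ | $2+5$ |
| $\{g\}$ and all $Z_i$ | $\alpha,\beta,s,t$ | $3+4$ |
| interiors of the corridors to $s_\beta,t_\beta$ | $\beta,s_\beta,t_\beta,s,t$ | $2+5$ |
| all $Y_i$ | $\beta,s_\beta,t_\beta$ | $3+3$ |

Each hub occurs in consecutive rows, each row lists all hubs adjacent to its components, and no two hubs are adjacent. So this is a path decomposition of $G$ with bags of size at most 7, and the pathwidth is at most 6. ∎

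## 4 Conclusion

Eight vertices joined by paths and subdivided stars suffice to make Rendezvous co-NP-hard. Our graphs even have treewidth at most four. To see this, replace each link by an edge and take the path of bags
$$\{\alpha,s_\alpha,t_\alpha,s,t\},\qquad\{\alpha,\beta,s,t\},\qquad\{\beta,s_\beta,t_\beta,s,t\}.$$
Each remaining vertex has at most four neighbours, all in one of these bags, so its closed neighbourhood can be attached as a leaf bag. Subdividing the edges again does not increase the treewidth.

Misra et al. [4] give a polynomial-time algorithm for treewidth at most two. This leaves one value open: *what is the complexity of Rendezvous on graphs of treewidth three?*
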